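\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On Integer-Valued Entire Functions in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


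\begin{abstract}
Let $A$ be the ring of functions on a curve of genus $g$ over $\FF_q$ which are regular away from a rational point. We study the least exponential type of a transcendental entire function mapping $A$ into itself. This is the function field form of the problem solved for $\ZZ$ by P\'olya and for $\ZZ[i]$ by Masser and Gramain. We prove that the least type is $q^{-g}/e$ whenever $q\geq 100g^2$, hence for all but finitely many rings of each genus. In genus one we determine it for every $q$: the same value is correct except for exactly two rings, where it is smaller. For every $A$, the type $q^{-g}/e$ is the one at which such functions become uncountable in number.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over the finite field $\FF_q$ of characteristic $p$, and let $\infty\in X(\FF_q)$. We write $A$ for the ring of regular functions on $X^\circ:=X\setminus\{\infty\}$, $K$ for its fraction field, $K_\infty$ for the completion of $K$ at $\infty$, and $\CC_\infty$ for the completed algebraic closure of $K_\infty$. The absolute value is $|a|=q^{\deg a}$, where $\deg a$ is the order of the pole of $a$ at $\infty$. The ring $A$ is discrete in $\CC_\infty$, as $\ZZ$ and $\ZZ[i]$ are in $\CC$. The first examples are $\FF_q[\theta]$ and, for $q$ odd, the imaginary quadratic rings $\FF_q[\theta,\sqrt D]$ with $D$ square-free of odd degree.

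For an entire function $f=\sum_m f_mz^m$ on $\CC_\infty$, put $|f|_r:=\max_m|f_m|r^m$. The \emph{type} of $f$ is
\[\sigma(f):=\limsup_{r\to\infty}\frac{\log|f|_r}{r},\]
with the natural logarithm. We call $f$ \emph{integer-valued} if $f(A)\subseteq A$. This paper is concerned with the number
\[\gamma(A):=\inf\{\sigma(f): f \text{ is entire, integer-valued and not a polynomial}\}.\]

Over $\CC$, the question goes back to P\'olya \cite{POL}, who treated $\mathbb N$ and $\ZZ$ by interpolation series. For $\ZZ[i]$ the interpolation polynomials acquire large denominators, and the work of Fukasawa and Gel'fond gave only bounds. The exact constant $\pi/(2e)$, for growth of order two, was found fifty years later by Masser \cite{MAS} and Gramain \cite{GRA}; see the survey \cite{WAL}.

In positive characteristic the subject was opened by Car \cite{CAR}, and Adam \cite{ADA} obtained the optimal result for the polynomial ring, which in our normalization reads $\gamma(\FF_q[\theta])=1/e$. Variants over $\FF_q[\theta]$ appear in \cite{ADA2,AW}. To our recollection, extensions of $\FF_q(\theta)$ with one infinite place are considered in \cite{ADA3}, which we have not been able to consult. We know of no determination of $\gamma(A)$ for a ring of positive genus. Denominators are present here as they are for $\ZZ[i]$, and there is a further difficulty. Gramain's proof rests on a linear relation among translates of $f$, and in characteristic $p$ every additive function satisfies such relations.

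\subsection{Main Constants}
Let $h$ be the class number of $X$, and let $\alpha_1,\dots,\alpha_{2g}$ be the inverse roots of its zeta function, so that $|\alpha_i|=\sqrt q$. Define
\[\gamma_0:=\frac{q^{-g}}{e}\quad\text{and}\quad \kappa:=g+\sum_{i=1}^{2g}\frac1{\alpha_i-1}=\frac{q-1}{2}\sum_{i=1}^{2g}\frac1{|1-\alpha_i|^2}.\]
The constant $\gamma_0$ depends only on the density of $A$ in $K_\infty$ and is the counterpart of $\pi/(2e)$. The constant $\kappa$ measures the denominators just mentioned. It vanishes only for $g=0$.

\subsection{Main Results}

\subsubsection{An analog of Gramain's theorem}
The following result is proved in \S\ref{pfmain}.

\begin{Theorem}\label{main}
Suppose that $q\geq100g^2$, or that $g=1$ and $h>1$. Then every integer-valued entire function of type less than $q^{-g}/e$ is a polynomial, and this bound is optimal. That is, $\gamma(A)=\gamma_0$.
\end{Theorem}

For a given genus, the hypothesis excludes only finitely many rings.

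\subsubsection{Two exceptional rings}
Some hypothesis is needed. There are three rings with $g=h=1$, given by
\[y^2+y=x^3+x+1\ \ (q=2),\quad y^2=x^3-x-1\ \ (q=3),\quad y^2+y=x^3+\varrho\ \ (q=4),\]
where $\varrho\in\FF_4\setminus\FF_2$. The next result, proved in \S\ref{pfexc}, completes the case of genus one.

\begin{Theorem}\label{exceptional}
If $g=h=1$, then $\gamma(A)=q^{-\frac{q-2}{q-1}}\gamma_0$. For $q=3$ this type is attained by an entire extension of the automorphism $a(x,y)\mapsto a(x+1,-y)$ of $A$. For $q=4$ it is attained by an entire extension of the derivation $a\mapsto \dd a/\dd x$.
\end{Theorem}

\subsubsection{Arbitrary rings}
When $g\geq2$ and $q<100g^2$ we do not determine $\gamma(A)$. In that range we have the following statement, which holds without restriction and is proved in \S\ref{pfall}.

\begin{Theorem}\label{allrings}
There are uncountably many integer-valued entire functions of type $\gamma_0$, and only countably many of smaller type. Moreover,
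\[q^{-\frac{\kappa}{q-1}}\gamma_0\leq\gamma(A)\leq\gamma_0.\]
\end{Theorem}

The proof of Theorem \ref{main} has three steps. In \S\ref{interp} we reduce to $\FF_q$-linear functions. In \S\ref{recurrences} we show that the interpolation coefficients of such a function satisfy a recurrence, which is encoded by one twisted polynomial over the square of the Hilbert class curve of $X$. This uses Drinfeld's shtukas \cite{DRI,THA}; the relation between Moore determinants and the theta divisor which underlies it goes back to Anderson \cite{AND}. In \S\ref{theta} we show that the second coefficient of this twisted polynomial would interpolate a logarithmic derivative of the theta function with too few poles.

\section{Interpolation series}\label{interp}

Fix a uniformizer $t\in K$ at $\infty$, and call an element \emph{monic} if its expansion in $t$ has leading coefficient $1$. Choose an $\FF_q$-basis $z_0,z_1,\dots$ of $A$ consisting of monic elements of increasing degree. By Riemann--Roch, $\deg z_n\leq n+g$, with equality for $n\geq g$. Let $A(n)$ be the span of $z_0,\dots,z_{n-1}$. Following Carlitz \cite{CARL}, for $m=\sum m_jq^j$ written in base $q$, we set
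\[E_n(z):=\prod_{a\in A(n)}\frac{z-a}{z_n-a},\qquad G_m:=\prod_jE_j^{m_j}.\]
The polynomial $E_n$ is $\FF_q$-linear, and $G_m$ has degree $m$. If $1/\Pi_m$ is its leading coefficient, then
\begin{equation}\label{Pi}
\deg\Pi_m=\sum_jm_jq^j\deg z_j,\qquad|\Pi_m|\leq(q^gm)^m.
\end{equation}
The $G_m$ with $m<q^n$ form a basis of the functions on $A(n)$, and the others vanish on $A(n)$. Hence every function on $A$ has a unique expansion $\sum c_mG_m$, and $c_m\in K$ if its values lie in $K$. For additive functions only powers of $p$ occur as indices, and for $\FF_q$-linear ones only powers of $q$.

\subsection{Growth and integrality}
Given $C\geq1$ and $0<\eta<1$, let $\cB_i=\cB_i(C,\eta)$ be the group of entire functions such that
\[|f|_r\leq C\exp(\eta\gamma_0r)\quad\text{for all }r\geq q^{i+g}.\]

\begin{Lemma}\label{expansion}
Let $f\in\cB_i$.
\begin{enumerate}
\item We have $f=\sum c_mG_m$ on $\CC_\infty$, with $|c_m|\leq C\eta^m$ for $m\geq q^i$. In particular, $f$ is determined by its values on $A$.
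\item If $C\eta^{q^i}<1$, and $f$ is integer-valued and vanishes on $A(i)$, then $f=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m\geq q^i$ and $r_m:=q^gm$. At the radius $r=er_m/\eta$ we have
\begin{equation}\label{cauchy}
|f_m|\leq r^{-m}|f|_r\leq C\eta^mr_m^{-m}.
\end{equation}
The monic polynomials $\Pi_lG_l$, $l\leq m$, have their zeros in $|z|\leq r_m$, so they are orthogonal for $|\cdot|_{r_m}$. If $z^m=\sum_{l\leq m}s_{ml}G_l$, it follows that $|s_{ml}G_l|_{r_m}\leq r_m^m$, and then from \eqref{Pi} that $|s_{ml}|\leq r_m^m$. We may therefore rearrange $\sum_{m,l}f_ms_{ml}G_l$, which gives (1).

For (2), enumerate $\FF_q$ as $\xi_0=0,\dots,\xi_{q-1}$, and put $a_m:=\sum_j\xi_{m_j}z_j$. Then $\prod_{l<m}|a_m-a_l|=|\Pi_m|$. Suppose that $f$ vanishes at $a_0,\dots,a_{m-1}$, with $m\geq q^i$. The maximum principle for $f/\prod_{l<m}(z-a_l)$, with \eqref{Pi} and \eqref{cauchy}, gives $|f(a_m)|\leq C\eta^m<1$. So $f(a_m)=0$. By induction $f$ vanishes on $A$.
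\end{proof}

From now on we index the expansion of an $\FF_q$-linear function as $\sum c_nE_n$.

\begin{Lemma}\label{lineartype}
If $\eta:=\limsup|c_n|^{1/q^n}\leq1$, then $\sum c_nE_n$ is entire of type $\eta\gamma_0$.
\end{Lemma}

\begin{proof}
For $n\geq g$ we have $|E_n|_r\leq\max\{q^{-1},rq^{-n-g}\}^{q^n}$. Since $q^n\log(\eta'rq^{-n-g})\leq\eta'\gamma_0r$ for every $\eta'>0$, the series is entire of type at most $\eta\gamma_0$. The opposite inequality follows from Lemma \ref{expansion}.
\end{proof}

Let $\mfrak_m$ be the ideal of $A$ whose valuation at each prime $\pfrak$ is $\sum_{k\geq1}\lfloor mq^{-k\deg\pfrak}\rfloor$. By a theorem of P\'olya and Ostrowski, the leading coefficient of an integer-valued polynomial of degree $m$ lies in $\mfrak_m^{-1}$; see \cite[Chapter II]{CC}.

\begin{Lemma}\label{factorials}
\begin{enumerate}
\item There is $\epsilon_0>0$ such that $|c_l|\geq\epsilon_0$ for every integer-valued polynomial $\sum_{m\leq l}c_mG_m$ with $c_l\neq0$.
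\item If $f=\sum c_nE_n$ maps $A$ into $A$ and $c_n\neq0$, then $\deg c_n\geq-\frac{\kappa}{q-1}q^n+O(q^{n/2})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $X^\circ$ has $q^k-\sum_i\alpha_i^k$ points over $\FF_{q^k}$, we have
\[\deg\mfrak_m=\sum_{k\geq1}\Big(q^k-\sum_i\alpha_i^k\Big)\lfloor m/q^k\rfloor.\]
For $m=q^n$ this is $q^n(n+g-\kappa)+O(q^{n/2})$, because $\alpha\mapsto q/\alpha$ permutes the $\alpha_i$. Both $\deg\mfrak_m$ and $\deg\Pi_m$ are linear in the digits of $m$. Thus
\begin{equation}\label{stirling}
\deg\Pi_m-\deg\mfrak_m=\kappa m+O(\sqrt m),
\end{equation}
and the left side is zero if $g=0$. It is therefore bounded below, which proves (1).

The Moore determinant of $n$ independent elements of $A$ is a product of generators of the lines in their span. At least $\sum_{j<n}\lfloor q^{j-k\deg\pfrak}\rfloor$ of these lines lie in $\pfrak^k$, so the determinant is divisible by $\prod_{j<n}\mfrak_{q^j}$. Now
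\[c_n\prod_{j<n}\Pi_{q^j}=\det\big(z_i,z_i^q,\dots,z_i^{q^{n-1}},f(z_i)\big)_{0\leq i\leq n}.\]
Expanding along the last column and using \eqref{stirling} gives (2).
\end{proof}

\subsection{Reduction to $\FF_q$-linear functions}

\begin{Proposition}\label{reduction}
Let $0<\eta<1$. If there is a non-polynomial integer-valued entire function of type less than $\eta\gamma_0$, then there is an $\FF_q$-linear one of type at most $\eta\gamma_0$.
\end{Proposition}

\begin{proof}
Choose $C$ so that the given function is in $\cB_0$, and $i_0$ so that $C\eta^{q^{i_0}}<\min\{1,\epsilon_0\}$. Put $\Delta_af(z):=f(z+a)-f(z)$. For $a\in A(i+1)$, the operator $\Delta_a$ preserves $\cB_i$.

Call a pair $(f,i)$ with $i\geq i_0$ \emph{admissible} if $f\in\cB_i$ is integer-valued and not a polynomial, while $\Delta_af$ is a polynomial for all $a\in A(i)$. Such pairs exist, since any long enough product of operators $\Delta_a$ with $a\in A(i_0)$ is zero. Let $\ell(f,i)$ be the largest degree of the polynomials $\Delta_af$, $a\in A(i)$. They are not all zero, by Lemma \ref{expansion}(2) applied to $f-f(0)$. Choose an admissible pair with $\ell:=\ell(f,i)\geq0$ minimal.

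We claim that $(f,i+1)$ is admissible and $\ell(f,i+1)=\ell$. If $\Delta_af$ were not a polynomial for some $a\in A(i+1)$, then $(\Delta_af,i)$ would be admissible. Since $\deg\Delta_a\Delta_bf<\ell$ for $b\in A(i)$, this is impossible. So $(f,i+1)$ is admissible.

Suppose that $l:=\ell(f,i+1)>\ell$. For $a\in A(i+1)$, let $\lambda(a)$ be the coefficient of $G_l$ in $\Delta_af$. Lucas' congruence gives $G_m(z+a)=\sum_k\binom mkG_k(a)G_{m-k}(z)$, so
\[\lambda(a)=\sum_{0<k<q^{i+1}}\binom{l+k}{k}c_{l+k}G_k(a),\qquad\text{where }f=\sum c_mG_m.\]
For $b\in A(i)$, the polynomial $\Delta_{a+b}f-\Delta_af=(\Delta_bf)(z+a)$ has degree less than $l$. Hence $\lambda$ is $A(i)$-periodic. The periodic functions on $A(i+1)$ are spanned by the $G_{jq^i}=E_i^j$, $0\leq j<q$, whose values lie in $\FF_q$. So only these terms occur in the sum, and $|\lambda(a)|\leq C\eta^{q^i}<\epsilon_0$. By Lemma \ref{factorials}(1), $\lambda=0$, contrary to the definition of $l$. The claim follows.

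By induction, $\deg\Delta_af\leq\ell$ for all $a\in A$. For $k>\ell$, the coefficient of $z^k$ in $f(y+z)-f(y)-f(z)$ is thus an entire function of $y$, of type less than $\gamma_0$, which vanishes on $A$. It is therefore zero. By symmetry, $f(y+z)-f(y)-f(z)$ is a polynomial, and so $f$ is the sum of a polynomial and an additive function. After removing finitely many terms $c_mG_m$ and multiplying by a non-zero element of $A$, we may assume that $f$ is additive.

One of the functions $-\sum_{\xi\in\FF_q^\times}\xi^{-p^j}f(\xi z)$, with $1\leq p^j<q$, is not a polynomial. We may thus assume that $f=\sum_nc_nE_n^{p^j}$ with $|c_n|=O(\eta^{p^jq^n})$. Write
\[c_n=\sum_{0\leq s<p^j}t^sc_{n,s}^{p^j},\qquad c_{n,s}\in K.\]
The non-zero summands have distinct valuations, so $|c_{n,s}|=O(\eta^{q^n})$. The functions $\phi_s:=\sum_nc_{n,s}E_n$ have type at most $\eta\gamma_0$ and satisfy $f=\sum_st^s\phi_s^{p^j}$, so one of them is not a polynomial. Their values on $A$ have a common denominator, because $A$ is a finitely generated module over its subring of $p^j$-th powers.
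\end{proof}

\subsection{Proof of Theorem \ref{allrings}}\label{pfall}
Lemma \ref{expansion}(2) shows that an integer-valued element of $\cB_0(C,\eta)$ is determined by its values on a fixed finite subset of $A$. Letting $C$ and $\eta$ run over rational numbers gives the countability.

For existence we correct one value at a time, as in \cite{MAS}. Every element of $K$ is within distance $q^{2g}$ of $A$. Given $c_0,\dots,c_{n-1}\in K$, there are therefore at least $q$ elements $c_n\in K$ with $|c_n|\leq q^{2g}$ and $c_n+\sum_{j<n}c_jE_j(z_n)\in A$. By Lemma \ref{lineartype}, we obtain uncountably many integer-valued functions of type at most $\gamma_0$, and all but countably many have type $\gamma_0$.

The lower bound for $\gamma(A)$ follows from Proposition \ref{reduction} and Lemmas \ref{lineartype} and \ref{factorials}(2). \qed

\section{Recurrences for the interpolation coefficients}\label{recurrences}

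For the rest of the paper we assume that $g\geq1$.

\subsection{A shtuka in two variables}
Let $J$ be the Jacobian of $X$, $F$ its $q$-Frobenius endomorphism, and $\iota:X\to J$ the map $\xi\mapsto[\xi-\infty]$. Define
\[Y:=(1-F)^{-1}(\iota X),\qquad\pi:Y\to X,\qquad\iota(\pi v)=v-Fv.\]
The curve $Y$ is geometrically connected, and $\pi$ is \'etale of degree $h$ \cite[Chapter VI]{SER}. Its genus $g_Y$ satisfies $2g_Y-2=(2g-2)h$. It is stable under $F$ and under translation by $J(F_q)$, where we abbreviate $J(\FF_q)$ as $Y_\infty$, this group being the fiber $\pi^{-1}(\infty)$. Write $Y^\circ:=Y\setminus Y_\infty=\operatorname{Spec}B$, and let $H$ be the fraction field of $B$. We embed $A$ in $B$ by $\pi$, and we denote by $u\in Y(H)$ the generic point.

Let $\cP$ be the Poincar\'e bundle on $X\times J$, trivialized along $\infty\times J$. A section of $\cP_w$ over $X^\circ$ has an \emph{order}, namely the order of its pole at $\infty$, and a leading coefficient with respect to $t$. The theta divisor $\Theta$ is the locus of those $w$ for which there is a non-zero section of order less than $g$. For $w\notin\Theta$ there is a unique monic section $N(w)$ of order $g$.

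We work on the curve $Y_H$, with variable point $v$ and function field $L:=H(Y)$. Here $F$ acts $H$-linearly, and we write $b^F:=b\circ F$ for $b\in L$. The first assertion below is Drinfeld's vanishing lemma \cite{DRI}.

\begin{Lemma}\label{drinfeld}
For $P\in Y_\infty$ we have $P-u\notin\Theta$. The pull-back $T$ of $\Theta$ under $v\mapsto v-u$ is an effective divisor on $Y_H^\circ$ of degree
\[\delta:=\kappa h/(q-1).\]
\end{Lemma}

\begin{proof}
The Serre dual $\cN$ of $\cP_{P-u}((g-1)\infty)$ has degree $g-1$. Its twist by the $q$-th power map of $H$ is isomorphic to $\cN(\infty-\pi u)$. This gives a map on sections over $X^\circ$ which raises the order by exactly one. A non-zero global section of $\cN$ would thus force $h^0(\cN(j\infty))\geq j+1$ for all $j\geq0$, contrary to Riemann--Roch. So $\cN$ and its Serre dual have no cohomology.

For the degree we use Weil's formula $\iota X\cdot\lambda^*\Theta=\frac12\operatorname{Tr}(\lambda^\dagger\lambda)$ for $\lambda\in\operatorname{End}(J)\otimes\mathbb Q$, where the Rosati involution satisfies $F^\dagger=qF^{-1}$. With $\lambda=(1-F)^{-1}$, the projection formula gives $Y\cdot\Theta=h\,(\iota X\cdot\lambda^*\Theta)=\frac h2\sum_i|1-\alpha_i|^{-2}$.
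\end{proof}

Let $\cL:=\cP_{v-u}$, a line bundle on $X\times Y^\circ_H$, and let $M$ be the $B\otimes H$-module of its sections over $X^\circ\times Y_H^\circ$. For $k\geq g$, the sections of order less than $g+k$ form a projective module $M_k$ of rank $k$, and the leading coefficient identifies $M_{k+1}/M_k$ with $B\otimes H$.

The graph $\Gamma$ of $\pi$ does not meet $\infty\times Y^\circ$. Since $Fv-u=(v-u)-\iota(\pi v)$, there is an isomorphism
\begin{equation}\label{shtuka}
F^*\cL\cong\cL(\infty-\Gamma)
\end{equation}
compatible with the trivializations, where $\cO(\infty)$ is trivialized by $t^{-1}$. Pulling back by $F$ therefore defines a map $\tau:M\to M$ with $\tau(bs)=b^F\tau(s)$. It raises the order by one and sends monic sections to monic sections. The sections
\[N_j:=\tau^jN(v-u),\qquad j\geq0,\]
form a basis of $M_L:=M\otimes L$. We identify $M_L$ with the twisted polynomial ring $L\{\tau\}$ by $N_j\leftrightarrow\tau^j$.

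\subsection{Specialization along Frobenius}\label{specialization}
Put $v_n:=F^nu\in Y(H)$, and let $\Gamma_i\subset X\times Y^\circ$ be the graph of $\pi F^i$. Restriction to $\Gamma_i$ sends $a\otimes b\in A\otimes H$ to $a^{q^i}b$. For $n\geq g$, let $\nu_n$ be the element of $z_n\otimes1+A(n)\otimes H$ which vanishes on $\Gamma_0,\dots,\Gamma_{n-1}$. It exists and is unique by the non-vanishing of the Moore determinant. We extend $\FF_q$-linear maps $A\to K$ to $H$-linear maps $A\otimes H\to H$. Then $E_i(\nu_n)$ is $1$ if $i=n$ and $0$ otherwise, so that
\begin{equation}\label{dualbasis}
f(\nu_n)=c_n\qquad\text{for }f=\sum c_iE_i.
\end{equation}

Let $s=\sum b_jN_j\in M$. After multiplication by a non-zero constant in $H$, it extends to a section of $\cP_{v-u}$ over $X^\circ\times Y^\circ\times Y^\circ$. On the curve $v=F^nu$ this bundle is $\cO(n\infty-\Gamma_0-\dots-\Gamma_{n-1})$, so $s$ restricts to an element $s_n\in A\otimes B$. For large $n$, the restriction of $N_j$ is a monic function with a pole of order $n+j+g$ which vanishes on $\Gamma_0,\dots,\Gamma_{n+j-1}$. Hence
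\begin{equation}\label{special}
s_n=\sum_jb_j(v_n)\nu_{n+j}\in A\otimes B\qquad\text{for all large }n.
\end{equation}

\emph{We now suppose that $f=\sum c_nE_n$ is integer-valued, of type less than $\gamma_0$, and not a polynomial.} Choose $\epsilon>0$ with $\deg c_n\leq-2\epsilon q^n$ for large $n$. Extend $M_k$ to a vector bundle $\cM_k$ on $Y_H$ by declaring $\sum b_jN_j$ to be regular at $P\in Y_\infty$ when $\ord_Pb_j\geq-\lfloor\epsilon q^j\rfloor$ for all $j$. The line bundle $\cM_{k+1}/\cM_k$ has degree $h\lfloor\epsilon q^k\rfloor$.

\begin{Lemma}\label{smallforms}
If $\sum b_jN_j$ is a global section of some $\cM_k$, then
\begin{equation}\label{recurrence}
\sum_jb_j(v_n)c_{n+j}=0\qquad\text{for all large }n.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{dualbasis} and \eqref{special}, we may assume that the sum equals $f(s_n)$, which is in $B$. Regard $P\in Y_\infty$ as a place of $H$. At this place $v_n$ tends to the point $P$, and the local parameter $t\circ\pi$ has absolute value $q^{-q^n}$ at $v_n$. Thus $|b_j(v_n)|_P=O(q^{\epsilon q^{n+j}})$, and the sum tends to zero at every such place. An element of $B$ which is small at all infinite places is zero.
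\end{proof}

\begin{Lemma}\label{bounded}
Let $I_0\subseteq M_L$ be the $L$-span of the global sections of the $\cM_k$. Then $M_L/I_0$ has finite dimension, and the images of all the $\cM_k$ in it lie in one coherent sheaf on $Y_H$.
\end{Lemma}

\begin{proof}
Fix a divisor $D$ on $Y_H$ of degree at least $4g_Y$. For large $k$ the line bundle $(\cM_{k+1}/\cM_k)^\vee(D)$ has negative degree. The restriction maps $H^0(\cM_{k+1}^\vee(D))\to H^0(\cM_k^\vee(D))$ are then injective, hence eventually bijective. Their limit is a finite-dimensional $H$-space $\Lambda$ of linear forms on $M_L$, each mapping every $\cM_k$ into $\cO(D)$.

A vector bundle whose Harder--Narasimhan slopes are all at least $2g_Y$ is generated by its global sections. Let $\cN_k$ be the step of the Harder--Narasimhan filtration of $\cM_k$ which collects the slopes at least $2g_Y$. Then $\cN_k\subseteq I_0$, and $(\cM_k/\cN_k)^\vee(D)$ is generated by its global sections. So a linear form which vanishes on $I_0$ agrees on $\cM_k$ with an element of $L\Lambda$, for each large $k$. Restriction to $\cM_k$ is injective on $L\Lambda$ for large $k$, so the form itself belongs to $L\Lambda$. Both assertions follow.
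\end{proof}

\subsection{The minimal recurrence}
For $Q\in p^{\ZZ}$, let $L_Q$ be the fraction field of $H\otimes\FF_q(Y)^{1/Q}$, so that $L_1=L$. It is the function field of a smooth curve $Y_Q$ over $H$ of genus $g_Y$. The points of $Y_\infty$ correspond to $h$ rational points of $Y_Q$, for which we keep the same notation, with complement $Y_Q^\circ$. The map $b\mapsto b^F$ extends to isomorphisms $L_{qQ}\to L_Q$, and the kernel of the differential $\dd$ on $L_Q$ is $L_{Q/p}$. Put $L_\infty:=\bigcup_QL_Q$.

Let $I$ be the set of $\sum b_j\tau^j\in L_\infty\{\tau\}$ satisfying \eqref{recurrence}, the values being taken in the perfection of $H$. Since $b^F(v_n)=b(v_{n+1})$, this is a left ideal, and $\tau s\in I$ implies $s\in I$. It is non-zero by Lemmas \ref{smallforms} and \ref{bounded}, and proper since $f$ is not a polynomial. Its monic generator therefore has the form
\[R=\tau^\rho+b_{\rho-1}\tau^{\rho-1}+\dots+b_0,\qquad\rho\geq1,\quad b_0\neq0.\]
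\emph{Let $Q\geq1$ be minimal such that all the $b_j$ lie in $L_Q$.} We write $M'$ and $M_k'$ for the pull-backs of $M$ and $M_k$ to $Y_Q^\circ$. Let $V:=L_Q\{\tau\}/L_Q\{\tau\}R$, with basis $\overline N_0,\dots,\overline N_{\rho-1}$. By Lemma \ref{bounded}, the image $\cV$ of $M'$ in $V$ is finitely generated, hence projective of rank $\rho$, and $\overline N_n\to0$ in the $P$-adic topology for each $P\in Y_\infty$. Clearly $\tau\cV\subseteq\cV$.

\begin{Lemma}\label{vanishing}
The functions $b_0,\dots,b_{\rho-1}$ vanish on $Y_\infty$.
\end{Lemma}

\begin{proof}
Otherwise, for some $P$, the number $s:=\max_{j<\rho}(-\ord_Pb_j)/(q^\rho-q^j)$ is non-negative. Give a term $a\tau^j$ the weight $\ord_Pa-sq^j$. Left multiplication by $\tau$ multiplies weights by $q$. In $R$, the least weight is attained at the index $\rho$ and at some smaller index; let $j_0$ be the smallest one.

Consider a non-zero multiple $\sum_ia_i\tau^iR$. Let $i_0$ and $i_1$ be the first and last indices minimizing $\ord_Pa_i-sq^{i+\rho}$. The least weight in the multiple is attained both at $i_0+j_0$ and at $i_1+\rho$, since no cancellation is possible there. On the other hand, the remainder $r_n$ of $\tau^n$ modulo $R$ tends to zero at $P$. For large $n$, the multiple $\tau^n-r_n$ of $R$ thus has only one term of least weight, a contradiction.
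\end{proof}

Take $k>\rho$ so large that $M_k'\to\cV$ is onto. Let $U_k$ be the module of polar parts $\cL((g+k-1)\infty)/\cL((g+\rho-1)\infty)$ over $Y_Q^\circ$. The natural map
\[\Phi:M_k'\longrightarrow\cV\oplus U_k\]
is generically bijective. Let $Z\geq0$ be the divisor of its determinant on $Y_Q^\circ$. All inequalities between divisors in the rest of this section are on $Y_Q^\circ$.

The divisor $\Theta$ is cut out by the determinant of the map from sections of order less than $g+k$ to their polar parts of orders $g,\dots,g+k-1$. As the $N_j$ are monic, $N_0\wedge\dots\wedge N_{k-1}$ has divisor $-T$ in $\det M_k'$. Applying $\Phi$, we find that in $\det\cV$,
\begin{equation}\label{casorati}
\dv(\overline N_0\wedge\dots\wedge\overline N_{\rho-1})=Z-T.
\end{equation}
In particular $Z$ does not depend on $k$. By Cramer's rule, if $\Phi(s)$ has divisor at least $D$, then $s$ has divisor at least $D-Z$. Since $R$ is monic of order $g+\rho$, its image under $\Phi$ is integral, and so
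\begin{equation}\label{polesR}
\dv R\geq-Z.
\end{equation}

\begin{Proposition}\label{degreeZ}
\begin{enumerate}
\item We have $\deg Z\leq Q\delta-h/(q-1)$.
\item If $Q>1$, then $\nabla R:=\sum_{j<\rho}\dd b_j\,N_j$ is non-zero, and both $\nabla R$ and its leading coefficient have divisor at least $F^*Z-2Z$. Consequently
\[(q-2)\deg Z\leq(2g-2)h.\]
\end{enumerate}
\end{Proposition}

\begin{proof}
The map $\tau$ multiplies the wedge product in \eqref{casorati} by $\pm b_0$ and preserves $\cV$. Hence $\dv b_0+Z-T\geq F^*(Z-T)$. On $Y_Q^\circ$, the divisor $T$ has degree $Q\delta$, and $\dv b_0$ has degree at most $-h$ by Lemma \ref{vanishing}. This gives (1).

Let $Q>1$. Then $\dd$ vanishes on $L$, so $\nabla(\sum a_jN_j):=\sum\dd a_j\,N_j$ kills $M$ and maps $M'$ into $M'\otimes\Omega$, where $\Omega$ is the module of differentials of $Y_Q^\circ$. By minimality of $Q$, we have $\nabla R\neq0$. For $i\geq1$ we have $\nabla(\tau^iR)=0$. So for $s=\sum a_i\tau^iR$ in $I\cap M'$,
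\begin{equation}\label{second}
a_0\overline{\nabla R}=\overline{\nabla s}\in\cV\otimes\Omega.
\end{equation}

We determine which $a_0$ occur. Put $I_k:=I\cap M_k'$. The determinant of $I_k\to U_k$ has divisor $Z$, so $R\wedge\tau R\wedge\dots\wedge\tau^{k-\rho-1}R$ has divisor $-Z$ in $\det I_k$. The module $F^*I_k$ is saturated in $F^*M_k'$. By \eqref{shtuka}, $\tau$ identifies $F^*M'_k$ with the sections in $M'_{k+1}$ vanishing on $\Gamma$, and these form a saturated submodule. It follows that $\tau$ identifies $F^*I_k$ with the kernel of $a_0$ on $I_{k+1}$. Comparing determinants, the fractional ideal $a_0(I_{k+1})$ has local generators with divisor $Z-F^*Z$.

By \eqref{second}, $\Phi(\nabla R)=(\overline{\nabla R},0)$ has divisor at least $F^*Z-Z$. Thus $\nabla R$ has divisor at least $F^*Z-2Z$, and so does its leading coefficient. The latter is a non-zero differential $\dd b_j$ which is regular on $Y_\infty$. Taking degrees finishes the proof.
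\end{proof}

\section{The theta divisor and the proofs of Theorems \ref{main} and \ref{exceptional}}\label{theta}

\subsection{The second coefficient}
Let $\widetilde J$ be the generalized Jacobian of modulus $2\infty$, which classifies line bundles of degree zero trivialized to first order at $\infty$. It is an extension of $J$ by $\mathbb G_a$, so any map from an affine scheme to $J$ lifts to $\widetilde J$. We mark lifts by a tilde. Define a rational function $\zeta$ on $\widetilde J$ by
\[N(w)=t^{-g}\big(1+\zeta(\widetilde w)\,t+O(t^2)\big).\]
By Cramer's rule its poles are bounded by $\Theta$. We have $\zeta(\widetilde w+c)=\zeta(\widetilde w)+c$ for $c\in\mathbb G_a$.

Let $\KK$ be an algebraic closure of $\FF_q(Y\times Y)$, and let $u,u'\in Y(\KK)$ be the two projections. They give two embeddings of $H$ in $\KK$. Write $b,Z$ for the images of $b_{\rho-1},Z$ under the first, and $b',Z'$ for their images under the second. Fix a lift $v\mapsto\widetilde v$ over $Y^\circ$, defined over $\FF_q$, which gives in particular $\widetilde u$ and $\widetilde u'$. The function
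\[\varphi(v):=\zeta(\widetilde v-\widetilde u)-\zeta(\widetilde v-\widetilde u')\]
on $Y_\KK$ is unchanged if $\widetilde v$ is replaced by another lift of $v$. By Lemma \ref{drinfeld}, it is regular on $Y_\infty$ and has at most $2\delta$ poles, counted with multiplicity.

\begin{Lemma}\label{psi}
The function $\psi:=\varphi\circ F^\rho+b-b'$ on $Y_Q\otimes\KK$ has its poles bounded by $Z+Z'$, and it agrees with $\varphi$ on $Y_\infty$.
\end{Lemma}

\begin{proof}
Trivialize $\cL$ to first order by $\widetilde v-\widetilde u$. The section $N_\rho$ corresponds to $N(F^\rho v-u)$ under an iterate of \eqref{shtuka}. So its second coefficient differs from $\zeta(F^\rho\widetilde v-\widetilde u)$ by a function regular on $Y_H^\circ$. The second coefficient of $R$ is obtained by adding $b$. By \eqref{polesR}, the poles of $\zeta(F^\rho\widetilde v-\widetilde u)+b$ on $Y_Q^\circ$ are bounded by $Z$. Subtract the same expression for $u'$. The assertion about $Y_\infty$ follows from Lemma \ref{vanishing}, as $F$ fixes each point of $Y_\infty$.
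\end{proof}

We next locate most of the poles of $\varphi$. For $0\leq j\leq g-1$, let $\cD_j$ be the set of effective $\FF_q$-rational divisors $D$ on $X^\circ$ of degree $g-1-j$ with $h^0(D+\infty)=1$. Let $P_D\in J(\FF_q)$ be the class of $D-(\deg D)\infty$. Distinct elements of $\cD_j$ have distinct classes.

\begin{Lemma}\label{poles}
Let $D\in\cD_j$.
\begin{enumerate}
\item The equation $F^jv=u+P_D$ defines a closed point of $Y_H^\circ$ of degree $q^j$, at which $\zeta(\widetilde v-\widetilde u)$ has a pole.
\item If $j=0$, this pole is simple. Moreover, along any lift of $v\mapsto P_D+\iota(\pi v)$ which is regular at $v=0$, the function $\zeta$ has a simple pole at $v=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The point has residue field $H^{1/q^j}$. At this point $\xi:=\pi v$ is generic over $\FF_q$, and $w:=v-u$ is the class of
\[\xi+F\xi+\dots+F^{j-1}\xi+D-(g-1)\infty.\]
The regular differentials vanishing on $D+\infty$ form an $\FF_q$-space of dimension $j$. By the non-vanishing of the Moore determinant, the points $\xi,\dots,F^{j-1}\xi$ impose independent conditions on it. So $\cP_w(g\infty)$ is non-special, and its only section up to scalars has order exactly $g-1$. Near $w$, the sections of order at most $g$ therefore form a line bundle with a generator $t^{-g}(l_0+l_1t+\cdots)$, where $l_0(w)=0$ and $l_1(w)\neq0$. Since $\zeta=l_1/l_0$, we obtain (1).

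Let $j=0$, so that $w=P_D$. At $P_D+\iota(\xi)$, for $\xi$ near $\infty$, the generator has zero divisor $D+\xi$. The diagonal of $X\times X$ is transverse to $\infty\times X$, so $l_0(P_D+\iota(\xi))$ has a simple zero at $\xi=\infty$. As $\pi$ is \'etale, this gives the last assertion. It also shows that the invariant differential on $J$ which equals $\dd l_0$ at $P_D$ restricts to a non-zero differential $\omega$ on $X$, which we may take to be defined over $\FF_q$. Its restriction to $Y$ is $\pi^*\omega$, because $F$ has zero differential. This does not vanish at the generic point $u+P_D$, so the pole in (1) is simple.
\end{proof}

Let $T^*$ be the sum of the closed points in Lemma \ref{poles}(1). Its degree is $\delta^*:=\sum_jq^j\#\cD_j$.

\begin{Lemma}\label{estimates}
Suppose that $g\geq2$ and $q\geq100g^2$. Then
\[h\leq\tfrac54q^g,\qquad\frac{(g-\frac15)h}{q-1}\leq\delta\leq\frac{2gh}{q},\qquad\delta-\delta^*<\frac{h}{10(q-1)},\qquad\#\cD_0>\tfrac12q^{g-1}.\]
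\end{Lemma}

\begin{proof}
We have $2g/\sqrt q\leq1/5$. From $|\alpha_i|=\sqrt q$ we get $\frac45q^g\leq h\leq\frac54q^g$ and
\[gh(\sqrt q+1)^{-2}\leq\delta\leq gh(\sqrt q-1)^{-2},\]
which implies the bounds for $\delta$. We also get that $X^\circ$ has at least $q^j/(2j)$ closed points of degree $j$. Finally, the $i$-th coefficient of $\prod_j(1-\alpha_jz)$ is at most $\binom{2g}{i}q^{i/2}$ in absolute value, so the number $S_n$ of effective divisors of degree $n$ on $X$ satisfies $|S_n-q^n|\leq q^n/4$. Put $S_{-1}:=0$. The formula of Lachaud and Martin-Deschamps \cite{LMD} states that
\begin{equation}\label{lmd}
\sum_{n=0}^{g-2}S_n+\sum_{n=0}^{g-1}q^{g-1-n}S_n=\frac h2\sum_{i=1}^{2g}\frac1{|1-\alpha_i|^2}=\delta.
\end{equation}

Let $\mu_n$ count the effective divisors of degree $n$ on $X^\circ$ with $h^0\geq2$. A class of degree $g$ with $h^0=r+1\geq2$ contains at most $q^r$ of them, and its Serre dual contains at least $q^{r-1}$ effective divisors. So $\mu_g\leq qS_{g-2}$. For $n<g$, adding a closed point of $X^\circ$ of degree $g-n$ to a divisor counted by $\mu_n$ gives one counted by $\mu_g$, and each of these arises at most $g/(g-n)$ times. Hence
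\[q^{g-n}\mu_n\leq2g\mu_g\leq\tfrac52gq^{g-1}\qquad(n\leq g).\]

An effective divisor $D$ of degree $n\leq g-1$ which is not in $\cD_{g-1-n}$ either contains $\infty$, or is counted by $\mu_n$, or has $h^0(D)=1$ and $h^0(D+\infty)=2$. In the last case the class of $D+\infty$ determines $D$ and contains $q$ divisors on $X^\circ$. Thus
\[S_n-\#\cD_{g-1-n}\leq S_{n-1}+\mu_n+\mu_{n+1}/q.\]
Inserting this in \eqref{lmd}, we find
\[\delta-\delta^*\leq\big(\tfrac52g+5g^2\big)q^{g-2}\leq\tfrac1{16}q^{g-1}<\frac h{10(q-1)}.\]
Also $\#\cD_0\geq S_{g-1}-(\delta-\delta^*)>\frac12q^{g-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Theorem \ref{allrings} gives the optimality and the case $g=0$. By Proposition \ref{reduction}, it remains to show that the function $f$ of \S\ref{specialization} cannot exist.

\subsubsection{Genus one}
Here $\delta=1$, and $h>1$ under either hypothesis. Suppose that $Q>1$, and let $\dd b_j$ be the leading coefficient of $\nabla R$. Its divisor has degree zero, and $\deg(F^*Z-2Z)\geq0$. By Proposition \ref{degreeZ}(2), its divisor on the complete curve $Y_Q$ is exactly $F^*Z-2Z$. So $s:=\nabla R/\dd b_j$ lies in $M'$, and its coefficients are regular on $Y_\infty$. For large $r$, the element $\tau^rs$ is then a global section of some $\cM_k$. By Lemma \ref{smallforms}, $s\in I$. This is impossible, as $s$ is non-zero and has degree less than $\rho$ in $\tau$.

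Thus $Q=1$, and Proposition \ref{degreeZ}(1) gives $Z=0$. By Lemma \ref{psi}, $\psi$ is constant, so $\varphi$ takes the same value at two distinct points $P,P'\in Y_\infty$. But $\varphi$ is an elliptic function with polar divisor $(u)+(u')$. Hence $P+P'=u+u'$, which is absurd.

\subsubsection{Genus at least two}
By Proposition \ref{degreeZ} and Lemma \ref{estimates}, we have $\deg Z\leq2gh/q$, whether or not $Q=1$. Write $Q=q^rQ_1$ with $r\geq0$ and $q^{-1/2}<Q_1\leq q^{1/2}$. The map $a\mapsto a^{F^r}$ is an isomorphism $L_Q\to L_{Q_1}$ which commutes with $F$. Let $\psi_1,\beta,\beta',Z_1,Z_1'$ be the objects on $Y_{Q_1}\otimes\KK$ corresponding to $\psi,b,b',Z,Z'$.

One of the curves $Y_{Q_1}$ and $Y_1$ covers the other, with degree at most $\sqrt q$. On the covering curve, $\psi_1-\varphi$ vanishes at the $h$ points of $Y_\infty$, while the number of its poles is at most
\[\sqrt q\,(2\deg Z+2\delta)\leq\frac{8gh}{\sqrt q}<h.\]
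Therefore
\begin{equation}\label{identity}
\varphi=\psi_1=\varphi\circ F^{\rho+r}+\beta-\beta'.
\end{equation}

The points of $T^*$ are not algebraic over $\FF_q(u')$. So they are neither poles of $\zeta(\widetilde v-\widetilde u')$ nor points of $Z_1'$. By Lemma \ref{poles}(2), $\varphi$ has a simple pole, so $\dd\varphi\neq0$, and \eqref{identity} forces $Q_1\geq1$. By Lemma \ref{poles}(1), $Z_1$ contains the pull-back of $T^*$. Hence
\[\deg Z\geq Q_1\delta^*.\]

If $Q_1>1$, then Lemma \ref{estimates} gives
\[\deg Z\geq2\delta^*>\frac{(2g-\frac35)h}{q-1}>\frac{(2g-2)h}{q-2},\]
contrary to Proposition \ref{degreeZ}(2). If $Q=1$, then Proposition \ref{degreeZ}(1) gives $\delta^*\leq\delta-h/(q-1)$, contrary to Lemma \ref{estimates}.

There remains the case $Q_1=1$, $r\geq1$. Now $\beta\in L$, and by Proposition \ref{degreeZ}(2),
\[\dv(\dd\beta)\geq F^*Z_1-2Z_1\quad\text{on }Y_H^\circ.\]
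For each $D\in\cD_0$, the divisor $F^*Z_1$ contains the closed point $Fv=u+P_D$, which has degree $q$. At most $2gh/q^2<\#\cD_0$ of these points lie in $Z_1$. So we can fix $D\in\cD_0$ such that $\dd\beta$ vanishes at the corresponding point. If we view $\beta$ as a rational function of $(v,u)\in Y\times Y$, this says that $\dd_v\beta$ vanishes along the curve $u=Fv-P_D$.

Replace our lift $v\mapsto\widetilde v$ by one defined over an affine neighborhood of $Y_\infty$. This changes $\varphi$ only by a constant. Differentiating \eqref{identity} shows that
\[\omega:=\dd_v\big(\beta(v,u)-\zeta(\widetilde v-\widetilde u)\big)\]
is unchanged when $u$ is replaced by $u'$. So $\omega$ is a differential on $Y$ which does not depend on $u$. It is regular at $v=0$, by Lemmas \ref{drinfeld} and \ref{vanishing}.

We compute $\omega$ on the curve $u=Fv-P_D$. There $\dd_v\beta=0$, and $u$ has zero differential as a function of $v$. Hence $-\omega$ is the differential of the restriction of $\zeta(\widetilde v-\widetilde u)$ to this curve. On it, $v-u=P_D+\iota(\pi v)$, so by Lemma \ref{poles}(2) the restriction has a simple pole at $v=0$. Then $\omega$ has a double pole at $v=0$. This contradiction completes the proof. \qed

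\subsection{Proof of Theorem \ref{exceptional}}\label{pfexc}
Now $X=J=Y$, the map $\pi=1-F$ is an automorphism, and $B=A$. Take $t=x/y$, and put $w:=v-u$. Let $\lambda(\xi)$ be the slope of the line through $\xi$ and $-w$. As a function of $\xi$ it is monic, with simple poles at $\infty$ and $w$. The difference $\lambda(\xi)-1/t(\xi)$ is regular in $(\xi,w)$ near $\xi=\infty$, provided $w\neq\infty$.

The monic sections of $\cL$ of order two are the $(\lambda-c)N_0$, and $N_1$ is the one which vanishes at $\pi v$. Let $s$ be the one with zero divisor $(v)+(-u)$. This divisor does not meet $\infty$ over $Y_H^\circ$, so $s\in M$. We have
\[s=N_1+b_*N_0,\qquad b_*=\lambda(\pi v)-\lambda(v).\]
Since $t(\pi v)=t(v)-t(v)^q+O(t(v)^{q+1})$, the function $b_*$ has order exactly $q-2$ at $v=0$.

Suppose that $f$ is as in \S\ref{specialization}. Then $s$ is a global section of $\cM_2$, so $R=s$. For $q=2$ this contradicts Lemma \ref{vanishing}, and hence $\gamma(A)=\gamma_0$. For $q=3,4$ we obtain, for large $n$,
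\begin{equation}\label{firstorder}
c_{n+1}=-b_*(v_n)c_n,\qquad\deg b_*(v_n)=-(q-2)q^n+O(1).
\end{equation}
Any solution of \eqref{firstorder} which is not eventually zero has $\deg c_n=-\frac{q-2}{q-1}q^n+O(n)$. By Lemma \ref{lineartype}, it defines an entire function of type $q^{-(q-2)/(q-1)}\gamma_0$. With Proposition \ref{reduction}, this proves the lower bound.

It remains to find an $\FF_q$-linear map $f:A\to A$ whose coefficients $c_n=f(\nu_n)$ form such a solution. We use evaluation at a point of $X$, or its derivative. For $A=\FF_q[\theta]$, the entire extension of an evaluation map was introduced by Perkins \cite{PER}, and its growth was read off from a Frobenius difference equation by Pellarin and Perkins \cite{PP}.

Let $\Xi:=\pi u=(x,y)$. The zero divisors of $\nu_n$ and of $s_n=\nu_{n+1}+b_*(v_n)\nu_n$ are, respectively,
\[\sum_{i<n}(F^i\Xi)+(v_n-u)\qquad\text{and}\qquad\sum_{i<n}(F^i\Xi)+(v_n)+(-u).\]
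For $q=3$, the addition law gives $\pi(x,y)=(x-1,y)$, so $-u=(x+1,-y)$. This point is a zero of $s_n$ and not of $\nu_n$, and we take $f(a):=a(-u)$. For $q=4$, the characteristic polynomial of $F$ is $(z-2)^2$, so $F=2$ and $-u=\Xi$. This point is a double zero of $s_n$ and a simple zero of $\nu_n$. We take $f(a):=\dd a/\dd x$, which lies in $A$ because $\dd y/\dd x=x^2$. In both cases $f(s_n)=0$ and $f(\nu_n)\neq0$ for large $n$, as required. \qed

\subsection{Remaining questions}
The results of \S\ref{interp} and \S\ref{recurrences} hold for every $q$. The hypothesis $q\geq100g^2$ enters only through Lemma \ref{estimates} and the comparison of zeros and poles in \S\ref{pfmain}.

\begin{Question}
Are the rings with $q=3$ and $q=4$ in Theorem \ref{exceptional} the only ones for which $\gamma(A)<\gamma_0$?
\end{Question}

We have also assumed throughout that $\infty$ is a rational point.

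\begin{Question}
What is the value of $\gamma(A)$ when the place at infinity has degree greater than one?
\end{Question}

\begin{thebibliography}{99}

\bibitem{ADA} D. Adam. \emph{Car--P\'olya and Gel'fond's theorems for $\FF_q[T]$.} Acta Arith. {\bf 115} (2004), 287--303.

\bibitem{ADA2} D. Adam. \emph{Fonctions \`a valeurs enti\`eres et module de Carlitz.} J. Th\'eor. Nombres Bordeaux {\bf 22} (2010), 271--286.

\bibitem{ADA3} D. Adam. \emph{Gel'fond--Gramain's theorem for function fields.} (2011). Cited from memory.

\bibitem{AW} D. Adam \& M. Welter. \emph{Fonctions enti\`eres totales en caract\'eristique finie.} Bull. Soc. Math. France {\bf 143} (2015), 109--124.

\bibitem{AND} G. Anderson. \emph{Rank one elliptic $A$-modules and $A$-harmonic series.} Duke Math. J. {\bf 73} (1994), 491--542.

\bibitem{CC} P.-J. Cahen \& J.-L. Chabert. \emph{Integer-Valued Polynomials.} Math. Surveys Monogr. {\bf 48}, Amer. Math. Soc., 1997.

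\bibitem{CAR} M. Car. \emph{P\'olya's theorem for $\FF_q[T]$.} J. Number Theory {\bf 66} (1997), 148--171.

\bibitem{CARL} L. Carlitz. \emph{A set of polynomials.} Duke Math. J. {\bf 6} (1940), 486--504.

\bibitem{DRI} V. Drinfeld. \emph{Commutative subrings of certain noncommutative rings.} Funct. Anal. Appl. {\bf 11} (1977), 9--12.

\bibitem{GRA} F. Gramain. \emph{Sur le th\'eor\`eme de Fukasawa--Gel'fond.} Invent. Math. {\bf 63} (1981), 495--506.

\bibitem{LMD} G. Lachaud \& M. Martin-Deschamps. \emph{Nombre de points des jacobiennes sur un corps fini.} Acta Arith. {\bf 56} (1990), 329--340.

\bibitem{MAS} D. Masser. \emph{Sur les fonctions enti\`eres \`a valeurs enti\`eres.} C. R. Acad. Sci. Paris S\'er. A--B {\bf 291} (1980), A1--A4.

\bibitem{PP} F. Pellarin \& R. Perkins. \emph{On certain generating functions in positive characteristic.} arXiv:1409.6006.

\bibitem{PER} R. Perkins. \emph{Explicit formulae for $L$-values in positive characteristic.} Math. Z. {\bf 278} (2014), 279--299.

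\bibitem{POL} G. P\'olya. \emph{\"Uber ganzwertige ganze Funktionen.} Rend. Circ. Mat. Palermo {\bf 40} (1915), 1--16.

\bibitem{SER} J.-P. Serre. \emph{Algebraic Groups and Class Fields.} Grad. Texts in Math. {\bf 117}, Springer, 1988.

\bibitem{THA} D. Thakur. \emph{Shtukas and Jacobi sums.} Invent. Math. {\bf 111} (1993), 557--570.

\bibitem{WAL} M. Waldschmidt. \emph{Integer-valued functions, Hurwitz functions and related topics: a survey.} arXiv:2002.01223.

\end{thebibliography}
\end{document}
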